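\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,algorithmic}
\usepackage[hidelinks]{hyperref}

\newcommand{\OPT}{\mathbf{OPT}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\sse}{\subseteq}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\poly}{poly}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Non-Monotone Submodular Maximization over $p$-Systems:\\
Ratio $p+2$, and Knapsacks Almost for Free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gupta, Roth, Schoenebeck and Talwar gave the first $O(p)$-approximation for maximizing a non-negative submodular function over a $p$-independence system. The ratio has since been lowered to $p+O(\sqrt p)$, and recently to $p+O(\log p)$. In the known bounds, every additional knapsack constraint adds at least one to the ratio.

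\medskip
We give a randomized polynomial-time algorithm with ratio less than $p+2$ for every $p\ge1$. With $m$ additional knapsack constraints, where $m$ is part of the input, we obtain $p+2+\eps m$ for every $p\ge3$ and every fixed $\eps>0$. For monotone functions and every $p\ge1$ we obtain $(p+1)/(1-\rme^{-(p+1)})+\eps m$.

\medskip
These results follow from a rounding theorem for $p$-systems that applies to submodular functions of arbitrary sign. The same theorem shows that the worst correlation gap of a $p$-system is exactly $p/(1-\rme^{-p})$ for every integer $p\ge 1$.
\end{abstract}

\section{Introduction}

We give algorithms for maximizing a non-negative submodular function over a $p$-independence system (or \emph{$p$-system}), with or without knapsack constraints. Gupta et al.~\cite{GRST} obtained the ratio $(1+a)(p+2+1/p)$ for a $p$-system, where $a\ge2$ is the ratio available for unconstrained maximization, and they treated a single knapsack separately. Their algorithm and its successors combine several greedy solutions. We round a fractional solution instead, and prove the following.
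\begin{itemize}
\item For every real $p\ge1$, there is a polynomial-time algorithm for $p$-systems with ratio less than $p+2$ (Theorem~\ref{thm:psys}). Earlier ratios are $(1+\sqrt p)^2$~\cite{Cui} and $p+O(\log p)$~\cite{Agg}. For $p=2$ we get about $3.94$, whereas $(1+\sqrt2)^2\approx5.83$. The bound also improves the ratio $p+2+1/p$ known for the smaller class of $p$-extendible systems~\cite{FHK17}.

\item For a $p$-system with $p\ge3$ and any number $m$ of knapsacks, the ratio $p+2+\eps m$ can be achieved in polynomial time for every fixed $\eps>0$ (Theorem~\ref{thm:knap}). The bound of Feldman, Harshaw and Karbasi~\cite{FHK20} is $(1+\eps)(p+2m)+O(\sqrt{p+m})$. For every $p\ge1$ our ratios for general and for monotone functions are at most
\[
\frac{p+2}{1-\rme^{-(p+2)}}+\eps m\qquad\text{and}\qquad\frac{p+1}{1-\rme^{-(p+1)}}+\eps m .
\]

\item Every $p$-system has correlation gap at most $p/(1-\rme^{-p})$, and this is tight for every integer $p$ (Theorem~\ref{thm:gap}). The previous upper bound was $p+1$~\cite{Yan}.
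\end{itemize}

The first two results are close to the known limits. For integer $p$, polynomially many queries cannot give a ratio below $(1-\rme^{-1/p})^{-1}>p+\frac12$~\cite{FHK17,FHK20}. Also, the stable sets of an $m$-vertex graph are described by the $m$ knapsacks $x_v+\frac1m\sum_{u\sim v}x_u\le1$. Hence $\eps m$ cannot be replaced by $m^{1-\eps}$ unless $\mathrm{NP}\sse\mathrm{BPP}$~\cite{Zuck}. We do not determine the best additive constant in the ratio. Our algorithms are also randomized, and much slower than the greedy ones, although the degree of the running time depends on neither $p$ nor $m$.

\subsection{Main Ideas}

In a $p$-system, an independent set $S$ blocks at most $p|S|$ elements of any other independent set. These conditions are linear, so they define a relaxation. Given a point $y$ of the relaxation, let each element $e$ arrive at rate at most $y_e$, and stop all arrivals at a single exponential time of mean $1/p$. The set that has arrived is usually not independent. We show that one can nevertheless find an independent set of essentially the same expected value, for \emph{any} submodular function.

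The rounding algorithm keeps a partial solution and a forecast of the arrivals still to come. It accepts an arrival when the gain over the forecast exceeds a price that falls over time. Since the stopping time is memoryless, deleting a blocked element $e$ from the forecast costs at most $y_e/p$ times the current price. The inequalities of the relaxation say that the gains cover these costs. The difficulty is that deletions raise the marginal values of other elements, possibly far above the price. We avoid this by always processing the latest arrivals first.

It remains to choose $y$ and the rates. For this we use a recent inequality of Aggarwal and Lu~\cite{AL}, which bounds the value at a fractional point in terms of the optimum and a linear error term. We never have to separate over the relaxation. Whenever the outcome is poor, either the error term or an inequality found by the rounding gives a direction from $y$ toward the optimum.

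Since the rounding allows negative values, knapsacks with small items can be moved into the objective as a penalty for overflow. A knapsack is only about $1/p$ full at the stopping time, so the expected penalty is tiny. Large items are handled by enumerating sets whose size depends only on $\eps$.

\subsection{Related Work}

\emph{Independence Systems.} The greedy algorithm has ratio $p+1$ for monotone functions on a $p$-system~\cite{FNW,CCPV}. For general functions, the bound of~\cite{GRST} was improved to $2p+O(1)$ in~\cite{MBK} and to $p+O(\sqrt p)$ in~\cite{FHK17,FHK20,Cui}. Aggarwal~\cite{Agg} obtains a logarithmic excess over $p$, even in one pass over a random-order stream. Smaller ratios are known for the special case of $p$ matroids without knapsacks~\cite{LSV,FW}.

\medskip
\emph{Adding Knapsacks.} For monotone functions on a $p$-system, the ratio $p+2m+1+\eps$ is due to Badanidiyuru and Vondr\'ak~\cite{BV}. Li et al.~\cite{LFKK} improve the coefficient of $m$, and note that enumeration gives $p+m+1$. See also~\cite{GNR} for constant $m$. More is known for narrower classes of constraints. Constantly many knapsacks can be added to $p$ matroids with ratio $O(p)$~\cite{CVZ}. For monotone functions, Sarpatwar et al.~\cite{SSS} obtain $(p+1)/(1-\rme^{-(p+1)})$ for a fixed number $p$ of matroids and one knapsack. Badanidiyuru et al.~\cite{BKKV} report $p+1+\eps$ for monotone functions on a $p$-matchoid with $m\le p$, a case that we do not improve.

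\medskip
\emph{Techniques.} The non-monotone case of Lemma~\ref{lem:path} is Lemma~4.1 of~\cite{AL} with a wider range of its parameter, and the proof is theirs. Turning such inequalities into algorithms by gradient steps follows~\cite{PA}. Letting a failed rounding supply a cut is the round-or-cut method~\cite{CFLP}. Partial enumeration for knapsacks comes from~\cite{Svi,KST}. For linear functions our rounding resembles the perturbed greedy rule for online matching~\cite{AGKM}.

\subsection{Preliminaries}

The ground set $\Omega$ has $n$ elements. We write $S+e$ for $S\cup\{e\}$, $f_S(e)$ for $f(S+e)-f(S)$, and $t^+$ for $\max(t,0)$. Note that $f_S(e)=0$ if $e\in S$. The function $f$ is \emph{submodular} if $f_S(e)\ge f_{S'}(e)$ whenever $S\sse S'$ and $e\notin S'$. We do not assume $f(\emptyset)=0$. Non-negative submodular functions are subadditive. For $x\in[0,1]^\Omega$, let $x(S)=\sum_{e\in S}x_e$, and let $R(x)$ contain each $e$ independently with probability $x_e$.

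\medskip\noindent
\textbf{Independence Systems.} An \emph{independence system} is a non-empty family $\I\sse2^\Omega$ closed under taking subsets. It is a \emph{$p$-system} if, within every subset of $\Omega$, any two maximal independent sets differ in size by a factor of at most $p$. We may assume $p\le n$. For $S\in\I$ let
\[
\spn(S)=S\cup\{e: S+e\notin\I\}.
\]
The span grows with $S$, and $S$ is a maximal independent subset of it. So in a $p$-system
\begin{equation}\label{eq:span}
|C\cap\spn(S)|\le p|S|\qquad\text{for all }S,C\in\I .
\end{equation}
Functions and systems are given by value and membership oracles. Our guarantees hold with high probability: the failure probability can be made $2^{-n}$ in polynomial time.

\medskip\noindent
\textbf{Paths and Stopping Times.} Given $p\ge1$ and a \emph{horizon} $h\in(0,2]$, let $\tau$ be the minimum of $h$ and an exponential random variable of rate $p$.

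\begin{definition}
For $y\in[0,1]^\Omega$, a \emph{$y$-path} is a map $x:[0,h]\to[0,1)^\Omega$ with $x(0)=0$ and
\[
0\le x_e(s')-x_e(s)\le(s'-s)\,y_e\,(1-x_e(s))\qquad\text{for all $e$ and all }s\le s'.
\]
\end{definition}
Every $y$-path has $x(s)\le sy$. We use only the two examples $x_e(s)=sy_e/(1+sy_e)$ and $x_e(s)=1-\rme^{-sy_e}$.

\section{Rounding subject to a $p$-System Constraint}\label{sec:round}

In this section $\I$ is any independence system, and $g:2^\Omega\to\mathbb R$ is a submodular function, possibly negative. We are given $B>0$ and $w\in[0,B]$ such that all marginal values of $g$ lie in $[-B,w]$. We are also given $y\in[0,1]^\Omega$, a $y$-path $x$, an accuracy $\gamma\in(0,1]$, and a number $c\ge0$. Call $X\in\I$ a \emph{violator} if
\[
y(\spn(X))>p(|X|+c).
\]
The parameter $c$ will later account for elements chosen by enumeration.

\begin{theorem}[Rounding]\label{thm:round}
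In time $\poly(n,1/\gamma)$ one can find, with high probability, either a violator or a set $S\in\I$ with
\[
g(S)\ge\E\big[g(R(x(\tau)))\big]-cw-\gamma B .
\]
\end{theorem}

\subsection{The Algorithm}

Let $\eta=\gamma B/(8n)$, $L=\lceil2hB/\eta\rceil$ and $\delta=h/L$, so that $2\delta B\le\eta$. A \emph{token} is a pair $(e,i)$ with $e\in\Omega$ and $1\le i\le L$, and $i$ is its \emph{layer}. The token \emph{fires} with probability
\[
r_{e,i}=\frac{x_e(i\delta)-x_e((i-1)\delta)}{1-x_e((i-1)\delta)}\le\delta y_e .
\]
Let $T=\lfloor\tau/\delta\rfloor$. Then $\Pr[T\ge i]=\rme^{-p\delta i}$ for $0\le i\le L$. Since $\rme^{p\delta}-1\ge p\delta$, every token satisfies
\begin{equation}\label{eq:memoryless}
r_{e,i}\Pr[T\ge i]\le\frac{y_e}{p}\Pr[T=i-1].
\end{equation}

For a set $A$ of tokens, imagine that they fire independently of each other and of $T$. Let $R_j(A)$ be the set of elements having a firing token in $A$ of layer at most $j$. If $A$ contains all tokens, $R_j(A)$ is distributed as $R(x(j\delta))$. For a \emph{state} $(S,A)$ with $S\in\I$, define
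\[
V(S,A)=\E\big[g(S\cup R_T(A))\big],\quad
D_j(e)=\E\big[g_{S\cup R_j(A)}(e)\big],\quad
J(e,i)=\sum_{j<i}\Pr[T=j]\,D_j(e).
\]
We call $J(e,i)$ the \emph{score} of the token. The algorithm also keeps a \emph{price} $\pi$. A token $(e,i)\in A$ is \emph{dead} if $e\in\spn(S)$. It is \emph{attractive} if it is not dead and its estimated score is at least $\pi$. The algorithm appears in Figure~\ref{fig:round}.

\begin{figure}[ht]
\hrule\medskip
\begin{algorithmic}[1]
\STATE $S\gets\emptyset$, \ $A\gets$ all tokens, \ $\pi\gets w$
\LOOP
\STATE estimate the score of every token of $A$ to within $\eta$
\IF{some token of $A$ is dead or attractive}
\STATE among these tokens take one, $(e,i)$, of \emph{highest layer}, and remove it from $A$
\STATE if it was attractive, add $e$ to $S$ with probability $r_{e,i}$
\ELSIF{$\pi>0$}
\STATE $\pi\gets(\pi-\eta)^+$
\ELSE
\STATE remove the remaining tokens, highest layer first, and \textbf{return} $S$
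\ENDIF
\ENDLOOP
\end{algorithmic}
\medskip\hrule
\caption{Descending-Price-Rounding}\label{fig:round}
\end{figure}

The set $S$ stays independent, and there are $\poly(n,1/\gamma)$ iterations. Each score is the mean of a random variable in $[-B,B]$ that we can sample. By Hoeffding's inequality, polynomially many fresh samples make all estimates accurate with high probability. We analyze the idealized run in which any inaccurate estimate is replaced by the true score. With high probability it coincides with the real run.

\subsection{The Analysis}

We say that a token is \emph{tested} if it is removed while attractive, and \emph{discarded} if it is removed otherwise. For $e\notin S$, independence of the tokens gives
\[
D_j(e)=\Pr[e\notin R_j(A)]\cdot\E\big[g_{(S\cup R_j(A))\setminus\{e\}}(e)\big].
\]
Both factors are non-increasing in $j$, and the first is non-negative. This and the definitions give three facts.
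\begin{itemize}
\item[(a)] $D_j(e)^+$ is non-increasing in $j$.
\item[(b)] $D_j(e)$ depends only on $S$ and on the tokens of $A$ in layers at most $j$. It does not increase when an element other than $e$ joins $S$, and it is zero if $e\in S$.
\item[(c)] Removing one token from $A$ changes any score by at most $2\delta B\le\eta$.
\end{itemize}

\begin{lemma}\label{lem:inv}
Initially every score is at most $\pi$. After each iteration but the last, every remaining token that was not dead before that iteration has score at most $\pi+2\eta$.
\end{lemma}
\begin{proof}
All marginal values are at most $w$, which gives the first claim. We prove the second by induction. Before the price drops, no token is dead or attractive, so all scores are below $\pi+\eta$. The price then drops by at most $\eta$.

Now suppose that a token of layer $i$ is removed. By (b), the score of a token of layer at most $i$ either does not increase or becomes zero. A token of higher layer was neither dead nor attractive, so its score was below $\pi+\eta$. By (b) and (c), it is at most $\pi+2\eta$ afterwards.
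\end{proof}

Let $\pi_e$ be the price at the moment when $e$ enters $\spn(S)$. Thus $\pi_e=w$ if $e\in\spn(\emptyset)$. Set $\pi_e=0$ if $e$ never enters the span. For $e\in S$, the number $\pi_e$ is the price at which $e$ was added.

\begin{lemma}\label{lem:discard}
In every run, the discarded tokens of $e$ decrease $V$ by at most $\frac{y_e}{p}(\pi_e+2\eta)$ in total.
\end{lemma}
\begin{proof}
Let $A'=A\setminus\{(e,i)\}$, and let $D'$ refer to the state $(S,A')$. The token $(e,i)$ matters only if it fires and $T\ge i$, so
\begin{equation}\label{eq:remove}
V(S,A)-V(S,A')=r_{e,i}\sum_{j\ge i}\Pr[T=j]\,D'_j(e).
\end{equation}
By (a) and (b), each $D'_j(e)$ here is at most $D'_{i-1}(e)^+=D_{i-1}(e)^+$. By~\eqref{eq:memoryless}, the decrease is therefore at most $\frac{y_e}{p}\Pr[T=i-1]\,D_{i-1}(e)^+$.

Let $D^*$ and $J^*$ refer to the first state with $e\in\spn(S)$. If there is none, let them refer to the state at the start of the last iteration. Every discarded token $(e,i)$ is present in this state. From then until its removal, no token of layer below $i$ is removed, and $e$ does not join $S$. Hence $D_{i-1}(e)\le D^*_{i-1}(e)$ at the time of its removal, by (b).

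Let $k$ be the highest layer of a discarded token of $e$ with $D^*_{k-1}(e)>0$. If there is no such token, the total decrease is at most zero. Otherwise (a) gives $D_j^*(e)>0$ for all $j<k$, and the total decrease is at most
\[
\frac{y_e}{p}\sum_{j<k}\Pr[T=j]\,D_j^*(e)=\frac{y_e}{p}J^*(e,k)\le\frac{y_e}{p}(\pi_e+2\eta).
\]
The last step is Lemma~\ref{lem:inv}.
\end{proof}

\begin{lemma}\label{lem:exp}
Let $\nu$ be the probability that $S$ is a violator at some time during the run. The output satisfies
\[
\E[g(S)]\ge\E\big[g(R(x(\tau)))\big]-cw-\gamma B/2-nB\nu .
\]
\end{lemma}
\begin{proof}
When $(e,i)$ is tested, the expected new value of $V$ is $V(S,A')+r_{e,i}\sum_{j\ge0}\Pr[T=j]D'_j(e)$. By~\eqref{eq:remove} and (b), the expected change in $V$ is exactly $r_{e,i}J(e,i)$. This is at least $r_{e,i}(\pi-\eta)$, which is the expected change in $\sum_{e'\in S}(\pi_{e'}-\eta)$.

At the end, $V=g(S)$. At the start, $V=\E[g(R(x(\delta T)))]$, which is within $n\delta B\le n\eta$ of $\E[g(R(x(\tau)))]$. Summing over all steps and using Lemma~\ref{lem:discard},
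\[
\E[g(S)]\ge\E\big[g(R(x(\tau)))\big]+\E[W]-4n\eta,
\qquad\text{where }W=\sum_{e\in S}\pi_e-\frac1p\sum_{e\in\Omega}y_e\pi_e .
\]
For $0\le u<w$, let $S^u=\{e\in S:\pi_e>u\}$. The price never rises, so $S^u$ is one of the sets held during the run, and $\spn(S^u)=\{e\in\Omega:\pi_e>u\}$. Therefore
\[
W=\int_0^w\Big(|S^u|-\frac1p\,y(\spn(S^u))\Big)\,du .
\]
This is at least $-cw$ if the run meets no violator, and it is always at least $-nB$. Finally, $4n\eta=\gamma B/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Put $t=\E[g(R(x(\tau)))]-cw$. Call a run successful if it meets a violator or has $g(S)\ge t-\gamma B$, and let $\theta\ge\nu$ be the probability of success. All values of $g$ are within $nB$ of $g(\emptyset)$. If $t\le g(\emptyset)-nB$, then $\theta=1$. Otherwise $g(S)\le t+2nB$ always, and Lemma~\ref{lem:exp} gives
\[
t-\gamma B/2-nB\theta\le\E[g(S)]\le t-\gamma B+3nB\theta .
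\]
Hence $\theta\ge\gamma/(8n)$. Make polynomially many independent runs. Return a violator if one is met, and the best output otherwise.
\end{proof}

\subsection{The Correlation Gap}

Linear functions give a first application, and they show that the rounding cannot be improved in general. The \emph{correlation gap} of $\I$ is the supremum of
\[
\frac{\langle\omega,y\rangle}{\E\big[\max\{\omega(S):S\in\I,\ S\sse R(y)\}\big]}
\]
over weights $\omega\ge0$ and points $y$ in the convex hull of $\{\one_C:C\in\I\}$ with $\langle\omega,y\rangle>0$.

\begin{theorem}\label{thm:gap}
Every $p$-system has correlation gap at most $p/(1-\rme^{-p})$. For integer $p$, no smaller bound holds for all $p$-systems.
\end{theorem}
\begin{proof}
Replace each element $e$ by $N$ copies, each with weight $\omega_e$ and coordinate $y_e/N$. Call a set of copies independent if they are copies of distinct elements that form a set in $\I$. Its span consists of all copies of the elements in the original span. So by~\eqref{eq:span} there are no violators for $c=0$.

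Run the algorithm with exact scores, horizon $h=1$, the path $1-\rme^{-sy_e/N}$, and $g$ equal to the total weight. Each token is tested at most once, so we may flip all the coins in advance. The elements with a successful coin form a set distributed as $R(1-\rme^{-y})$, and this set contains the projection of the output. Since $1-\rme^{-y_e}\le y_e$, Lemma~\ref{lem:exp} with $\gamma\to0$ shows that the denominator is at least $\sum_e\omega_eN\,\E[1-\rme^{-\tau y_e/N}]$. As $N\to\infty$, this tends to $\langle\omega,y\rangle\,\E[\tau]=\langle\omega,y\rangle(1-\rme^{-p})/p$.

For the lower bound, take $N$ disjoint blocks of size $p$, and let the independent sets be the subsets of blocks. This is a $p$-system. With unit weights and $y_e=1/N$, the numerator is $p$. The probability that $R(y)$ meets some block twice tends to zero, so the denominator tends to $1-\rme^{-p}$.
\end{proof}

By the equivalence of Chekuri, Vondr\'ak and Zenklusen~\cite{CVZ}, every $p$-system thus has a $(1-\rme^{-p})/p$-balanced contention resolution scheme.

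\section{Algorithms for $p$-Systems and Knapsacks}

Let $f$ be non-negative and submodular. We use the following path and function $\phi$:
\begin{align*}
\text{general case:}&& x_e(s)&=\frac{sy_e}{1+sy_e},& \phi(s)&=\frac{4s}{(2+s)^2};\\
\text{monotone case:}&& x_e(s)&=1-\rme^{-sy_e},& \phi(s)&=1-\rme^{-s}.
\end{align*}
Our ratios are reciprocals of
\[
\alpha(p,h)=\E[\phi(\tau)]=\int_0^h\rme^{-ps}\phi'(s)\,ds .
\]
The next two lemmas are proved in Appendices~\ref{app:path} and~\ref{app:alpha}.

\begin{lemma}[general case following~\cite{AL}]\label{lem:path}
Suppose that the marginal values of $f$ lie in $[-B,B]$. For every $y\in[0,1]^\Omega$ and $s\in(0,2]$, there is a vector $d(s)$ such that for all $C\sse\Omega$,
\[
\E[f(R(x(s)))]\ge\phi(s)f(C)+\rme^{-s}f(\emptyset)-\langle d(s),\one_C-y\rangle .
\]
Each entry of $d(s)$ is the mean of a random variable in $[-B,B]$ that can be sampled in polynomial time.
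\end{lemma}

\begin{lemma}\label{lem:alpha}
Let $p\ge1$.
\begin{itemize}
\item[(i)] In both cases, for $0.6\le h\le1$ we have $\frac1{4p}\le\alpha(p,h)\le\frac1p$. In this range both partial derivatives of $1/\alpha$ are at most $32$ in absolute value.
\item[(ii)] In the general case, $\alpha(p,2)\ge\frac1{p+2}+\Omega(p^{-3})$ and $\alpha(p,1)\ge\frac{1-\rme^{-(p+2)}}{p+2}$. If $p\ge3$, then $\alpha(p,1)>\frac1{p+2}$.
\end{itemize}
\end{lemma}

\subsection{Submodular Maximization for Independence Systems}

We now search for $y$. To cover knapsacks as well, we allow a penalty $P:2^\Omega\to\mathbb R$ such that $g=f-P$ is submodular, and vectors $b_1,\dots,b_m\in[0,1]^\Omega$. Suppose that the marginal values of $f$ lie in $[-B,B]$ and those of $g$ in $[-B,w]$, where $0\le w\le B$. Let $\Pi$ be an upper bound on $\E[P(R(x(\tau)))]$ over all $y\in[0,1]^\Omega$ that have $\langle b_j,y\rangle\le1+\gamma$ for every $j$.

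\begin{lemma}\label{lem:search}
Let $\I$ be an independence system. Let $C$ be an unknown set with $b_j(C)\le1$ for all $j$, and with $|C\cap\spn(X)|\le p(|X|+c)$ for all $X\in\I$. In time $\poly(n,m,1/\gamma)$ one can find, with high probability, a set $S\in\I$ with
\[
g(S)\ge\alpha(p,h)f(C)+\frac{p}{p+1}f(\emptyset)-cw-\Pi-4\gamma B .
\]
\end{lemma}
\begin{proof}
Start from $y=0$. In each of $\lfloor n^2/\gamma^2\rfloor+1$ iterations, choose $v\in[-1,1]^\Omega$ as follows.
\begin{enumerate}
\item If $\langle b_j,y\rangle>1+\gamma$ for some $j$, let $v=-b_j$.
\item Otherwise apply Theorem~\ref{thm:round}, with $c+\gamma$ in place of $c$. If it returns a violator $X$, let $v=-\one_{\spn(X)}$.
\item Otherwise record the returned set. Let $v$ be an estimate of $\E[d(\tau)]/B$ that is accurate to $\gamma/n$ in each coordinate.
\end{enumerate}
Then replace $y$ by the projection of $y+(\gamma/n)v$ onto $[0,1]^\Omega$. At the end, output the recorded set with the largest value of $g$.

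If $\langle v,\one_C-y\rangle\ge\gamma$, the update lowers $\|\one_C-y\|^2$ by at least $2\gamma^2/n-\gamma^2/n=\gamma^2/n$. This squared distance starts at no more than $n$, so some iteration has $\langle v,\one_C-y\rangle<\gamma$. By the assumptions on $C$, that iteration is of the third kind, and so $\langle\E[d(\tau)],\one_C-y\rangle\le2\gamma B$. The set recorded in it satisfies
\[
g(S)\ge\E[f(R(x(\tau)))]-\Pi-(c+\gamma)w-\gamma B .
\]
Now average Lemma~\ref{lem:path} over $s=\tau$, and use $\E[\rme^{-\tau}]\ge p/(p+1)$.
\end{proof}

In both applications we first delete every element that is infeasible on its own. Let $Z_0$ be the largest value of $f$ on a set of at most one element. Then $Z_0\le\OPT$, and $0\le f\le nZ_0$ by subadditivity. We may assume $Z_0>0$.

\begin{theorem}\label{thm:psys}
For every $p\ge1$ and $\eps\in(0,1]$, a non-negative submodular function can be maximized over a $p$-system in randomized time $\poly(n,1/\eps)$ with ratio
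\[
\left(\int_0^2\rme^{-ps}\,\frac{4(2-s)}{(2+s)^3}\,ds\right)^{-1}+\eps .
\]
In particular, a ratio less than $p+2$ can be achieved in time $\poly(n)$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:search} with $P=0$, $m=c=0$, $h=2$ and $w=B=nZ_0$. By~\eqref{eq:span} we may take $C$ to be an optimal solution. Write $\alpha=\alpha(p,2)\ge1/(p+2)$, and take $\gamma=\eps/(8n(p+2)^2)$. Then $f(S)\ge(\alpha-\eps\alpha^2/2)\OPT$, so the ratio is at most $1/\alpha+\eps$. Lemma~\ref{lem:alpha}(ii) gives $1/\alpha\le p+2-\Omega(1/p)$. Since $p\le n$, the last claim follows by taking $\eps$ to be a small multiple of $1/p$.
\end{proof}

\subsection{Submodular Maximization for Independence Systems with Knapsacks}

We are now also given non-negative vectors $a_1,\dots,a_m$, where $m\ge1$. A set $S$ is \emph{feasible} if $S\in\I$ and $a_j(S)\le1$ for all $j$.

\begin{theorem}\label{thm:knap}
For every $p\ge1$ and $\eps>0$, a non-negative submodular function can be maximized subject to a $p$-system and $m$ knapsacks with ratio $1/\alpha(p,1)+\eps m$, in randomized time $n^{\poly(1/\eps)}\poly(m)$. This ratio is at most
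\begin{itemize}
\item $p+2+\eps m$ if $p\ge3$;
\item $(p+2)/(1-\rme^{-(p+2)})+\eps m$ for all $p\ge1$;
\item $(p+1)/(1-\rme^{-(p+1)})+\eps m$ for all $p\ge1$ if the function is monotone.
\end{itemize}
\end{theorem}

The three bounds follow from Lemma~\ref{lem:alpha}(ii) and the definition of $\alpha$. After rescaling $\eps$, it suffices to obtain the ratio $1/\alpha(p,1)+O(\eps m)$ for $\eps\le1/32$, with an absolute implied constant.

\subsubsection{The Algorithm}

Choose an integer $K=O(\eps^{-1}\log\eps^{-1})$ with $48(1-\eps)^{K-2}\le\eps^3$, and set
\[
q=p+\eps m,\quad h=1-4\eps,\quad\sigma=\frac\eps K,\quad
c_0=\Big\lceil\frac1{\sigma\eps^2}\Big\rceil,\quad c_1=\Big\lceil\frac{c_0}{\eps^4}\Big\rceil .
\]
We treat $\I$ as a $q$-system, so from now on $\tau$ has rate $q$. Enumerate all triples $(U,w,Z)$ in which $U$ is a feasible set of size $c<c_1$, the number $w\ge0$ equals $f_U(e)$ for some $e$, and $Z=2^iZ_0$ with $0\le i\le\lceil\log_2n\rceil$. For each triple, form a \emph{residual instance}:
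\begin{gather*}
\Omega'=\{e\notin U:\ f_U(e)\le w,\ \text{ and }a_j(e)\le\sigma(1-a_j(U))\text{ for all }j\},\\
\I'=\{S\sse\Omega':U\cup S\in\I\},\qquad f'(S)=f(U\cup S).
\end{gather*}
On $\Omega'$ let $b_j=a_j/(1-a_j(U))$, or $b_j=0$ if $a_j(U)=1$. All entries of $b_j$ are at most $\sigma$. Define
\[
P(S)=\frac{3Z}{\eps}\sum_{j=1}^m\big(b_j(S)-(1-\eps)\big)^+,\qquad g=f'-P .
\]
A convex function of a non-negative additive function is supermodular, so $g$ is submodular. Its marginal values lie in $[-B,w]$ for $B=(n+3m/\eps)Z$. Apply Lemma~\ref{lem:search} to the residual instance, with $q$ in place of $p$ and with $\gamma=\eps^2/(8q^2(n+3m/\eps))$. If it returns $S$, make $U\cup S$ a candidate. All sets of size at most $c_1$ are candidates too. Output the best feasible candidate. The running time is as claimed.

\subsubsection{The Analysis}

We first show that the penalty enforces the knapsacks, and that it costs little.

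\begin{lemma}\label{lem:feas}
If $Z\ge\OPT$, $S\in\I'$ and $g(S)>0$, then $U\cup S$ is feasible.
\end{lemma}
\begin{proof}
Suppose not. Then $M=\{j:b_j(S)>1\}$ is non-empty. List $S$ in a fixed order. For each $j\in M$, cut the list greedily into intervals of $b_j$-size at most $1$. Every interval but the last has size above $1-\sigma\ge1/2$, so this takes at most $2b_j(S)$ cuts. All the cuts together split $S$ into at most $3\sum_{j\in M}b_j(S)$ pieces. Each piece is feasible together with $U$, so subadditivity gives $f'(S)\le3Z\sum_{j\in M}b_j(S)$. Since $t-(1-\eps)\ge\eps t$ for $t\ge1$, this is at most $P(S)$. That contradicts $g(S)>0$.
\end{proof}

Let $\Delta=\eps^2m\,\OPT/q^2$.

\begin{lemma}\label{lem:pen}
If $Z\le2\OPT$, we may take $\Pi=\Delta$.
\end{lemma}
\begin{proof}
Fix $j$ and $s\le h$, and suppose $\langle b_j,y\rangle\le1+\gamma\le1+\eps$. Let $X=b_j(R(x(s)))$. Let $Q$ be the sum of $b_j(e_1)\cdots b_j(e_K)$ over all ordered $K$-tuples of distinct elements of $R(x(s))$. By independence, $\E[Q]\le\langle b_j,x(s)\rangle^K\le((1+\eps)s)^K$. If $X>1-\eps$, summing over one entry of the tuple at a time gives
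\[
Q\ge X(X-\sigma)\cdots(X-(K-1)\sigma)\ge X(1-2\eps)^K .
\]
Also $(1+\eps)s/(1-2\eps)\le\min(2s,1-\eps)$, because $s\le1-4\eps$. Hence
\[
\E\big[(X-(1-\eps))^+\big]\le\Big(\frac{(1+\eps)s}{1-2\eps}\Big)^K\le4s^2(1-\eps)^{K-2}.
\]
Since $\E[\tau^2]\le2/q^2$, the expected penalty is at most $48(1-\eps)^{K-2}m\,\OPT/(\eps q^2)\le\Delta$.
\end{proof}

Next we find a good triple. Write $\alpha=\alpha(q,h)\le1/q$.

\begin{lemma}\label{lem:guess}
Suppose that no feasible set of size at most $c_1$ has value at least $\alpha\OPT$. Then for some enumerated $U$ and $w$ there is a set $C\sse\Omega'$ such that $U\cup C$ is feasible and
\[
\alpha f'(C)\ge\alpha\OPT-\Delta,\qquad cw-\frac q{q+1}f(U)\le\Delta .
\]
\end{lemma}
\begin{proof}
An optimal set $C^*$ has more than $c_1$ elements. Order it greedily by marginal value. Let $U_i$ consist of its first $i$ elements, and let $w_i=f(U_{i+1})-f(U_i)$. The $w_i$ are non-increasing by submodularity. They are non-negative, since the last one is non-negative by optimality. Thus $iw_i\le f(U_i)<\alpha\OPT$ for $i\le c_1$. We will take $U=U_c$ and $w=w_c$ for some $c$ with $c_0\le c<c_1$.

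If some such $c$ has $cw_c\le f(U_c)/2$, choose it. The second inequality then holds because $q\ge1$. Otherwise, for all $c_0\le i<c_1$,
\[
f(U_{i+1})\ge\Big(1+\frac1{2i}\Big)f(U_i)\ge\sqrt{\frac{i+1}{i}}\,f(U_i).
\]
This gives $f(U_{c_0})\le\sqrt{c_0/c_1}\,f(U_{c_1})\le\eps^2\alpha\OPT$. Choose $c=c_0$. Then $cw-\frac q{q+1}f(U)\le\frac{f(U)}{q+1}\le\Delta$.

In either case let $C=C^*\cap\Omega'$. Every $e\in C^*\setminus U$ has $f_U(e)\le w$, and each knapsack excludes at most $1/\sigma$ of these elements from $\Omega'$. Since $w\le\alpha\OPT/c_0$, submodularity gives
\[
\OPT-f'(C)\le mw/\sigma\le\eps^2m\,\alpha\OPT .
\]
Multiplying by $\alpha$ proves the first inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:knap}]
We claim that the output has value at least $\alpha\OPT-4\Delta$. We may assume the hypothesis of Lemma~\ref{lem:guess}. Take $U$, $w$ and $C$ from that lemma, and take $Z\in[\OPT,2\OPT]$. Then $b_j(C)\le1$ for all $j$. The span of $X$ in $\I'$ is $\Omega'\cap\spn(U\cup X)$, which by~\eqref{eq:span} contains at most $q(|X|+c)$ elements of $C$. So Lemma~\ref{lem:search} applies. We have $f'(\emptyset)=f(U)$ and $4\gamma B\le\Delta$. Together with Lemmas~\ref{lem:pen} and~\ref{lem:guess}, this gives
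\[
g(S)\ge\alpha\OPT-4\Delta\ge\Big(1-\frac{16\eps^2m}{q}\Big)\alpha\OPT ,
\]
where the last step uses $\alpha\ge1/(4q)$. As $\eps m\le q$, we have $16\eps^2m/q\le16\eps\le1/2$. Hence $g(S)>0$, and $U\cup S$ is feasible by Lemma~\ref{lem:feas}. Its value is at least $g(S)$, which proves the claim.

By Lemma~\ref{lem:alpha}(i), the ratio is at most
\[
\frac1\alpha\Big(1+\frac{32\eps^2m}q\Big)\le\frac1{\alpha(q,h)}+128\eps^2m
\le\frac1{\alpha(p,1)}+32(\eps m+4\eps)+128\eps^2m .
\]
This is $1/\alpha(p,1)+O(\eps m)$, as required.
\end{proof}

\appendix

\section{Proof of the Lemma on Paths}\label{app:path}

\begin{proof}[Proof of Lemma~\ref{lem:path}, general case]
Aggarwal and Lu~\cite{AL} state the inequality for $1\le s\le2$. We repeat their argument to show that it holds for all $s>0$. Write $x=x(s)$, $R=R(x)$ and $F=\E[f(R)]$. Number the elements $1,\dots,n$ so that $\mu_e=sy_e(1-y_e)$ is non-decreasing. Let $R^e=R\cap\{1,\dots,e\}$ and $N^e=\{e+1,\dots,n\}$, and put
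\[
\xi_e=\E[f_{R^{e-1}}(e)],\qquad\zeta_e=\E[f_{R^{e-1}\cup N^e}(e)],\qquad v_e=(1-x_e)\xi_e+x_e\zeta_e .
\]
The sets $H^e=R^e\cup(C\cap N^e)$ lead from $H^0=C$ to $H^n=R$. By submodularity, $\E[f(H^{e-1})-f(H^e)]$ is at most $(1-x_e)\xi_e$ if $e\in C$, and at most $-x_e\zeta_e$ otherwise. Summing over $e$,
\[
f(C)-F\le\langle v,\one_C\rangle-\sum_ex_e\zeta_e
=\langle v,\one_C-y\rangle+\sum_ey_e(1-x_e)\xi_e-\sum_ex_e(1-y_e)\zeta_e .
\]
Since $y_e(1-x_e)=x_e/s$, the first sum on the right telescopes to $(F-f(\emptyset))/s$.

For the second, let $u_e=\E[f(R^e\cup N^e)]\ge0$. Then $u_e-u_{e-1}=-(1-x_e)\zeta_e$, and $x_e(1-y_e)=\mu_e(1-x_e)$. Summation by parts gives
\[
-\sum_ex_e(1-y_e)\zeta_e=\sum_e\mu_e(u_e-u_{e-1})\le\mu_nu_n\le\frac s4F .
\]
Altogether,
\[
\Big(1+\frac1s+\frac s4\Big)F\ge f(C)+\frac{f(\emptyset)}s-\langle v,\one_C-y\rangle .
\]
The factor on the left is $1/\phi(s)$, and $\phi(s)/s=(1+s/2)^{-2}\ge\rme^{-s}$. So we can take $d(s)=\phi(s)v$.
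\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:path}, monotone case]
This is the usual continuous greedy calculation~\cite{CCPV}. Let $F(s)=\E[f(R(x(s)))]$ and $v_e(s)=\E[f_{R(x(s))}(e)]$. Since $x_e'=y_e(1-x_e)$, we have $F'(s)=\langle v(s),y\rangle$. Submodularity and monotonicity give $\langle v(s),\one_C\rangle\ge f(C)-F(s)$. Hence
\[
F'(s)+F(s)\ge f(C)-\langle v(s),\one_C-y\rangle .
\]
Multiply by $\rme^s$ and integrate. This proves the lemma with $d(s)=\int_0^s\rme^{u-s}v(u)\,du$.
\end{proof}

\section{Proofs of the Bounds on $\alpha$}\label{app:alpha}

\begin{proof}[Proof of Lemma~\ref{lem:alpha}]
Let $\psi(s)=(1-\rme^{-2s})/2$. In the general case,
\[
\phi(s)=\frac12\Big(1-\Big(\frac{2-s}{2+s}\Big)^2\Big)\ge\frac12\big(1-\rme^{-2s-s^3/6}\big)\qquad(0\le s\le2),
\]
because $\ln\frac{2+s}{2-s}\ge s+s^3/12$. So $\phi\ge\psi$ on $[0,2]$, which is also true in the monotone case. Using $1-\rme^{-t}\ge t/(1+t)$, we get in the general case
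\begin{equation}\label{eq:slack}
\phi(s)-\psi(s)\ge s^3\rme^{-2s}/14\qquad(0\le s\le1).
\end{equation}

(i) We have $\alpha(p,h)\ge\E[\psi(\tau)]=(1-\rme^{-(p+2)h})/(p+2)$, which is at least $1/(4p)$ for $h\ge0.6$. Since $0\le\phi'\le1$, we also have $\alpha\le1/p$, $|\partial_p\alpha|\le1/p^2$ and $|\partial_h\alpha|\le\rme^{-0.6p}\le2/p^2$. Dividing the last two bounds by $\alpha^2$ proves the claim about derivatives.

(ii) The bound on $\alpha(p,1)$ for all $p$ was just shown. Let $G_h(s)=\phi(\min(s,h))-\psi(s)$. Then
\[
\alpha(p,h)-\frac1{p+2}=\int_0^\infty p\,\rme^{-ps}G_h(s)\,ds .
\]
As $\phi(2)=1/2$, the function $G_2$ is non-negative. By~\eqref{eq:slack}, the interval $[\frac1{2p},\frac1p]$ contributes $\Omega(p^{-3})$.

For $s\ge1$ we have $G_1(s)=\rme^{-2s}/2-1/18$. So $G_1$ is non-negative up to $s=\ln3$ and negative afterwards. Therefore $\int_0^\infty\rme^{-p(s-\ln3)}G_1(s)\,ds$ is non-decreasing in $p$, and it suffices to check its sign at $p=3$. By~\eqref{eq:slack},
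\[
\int_0^\infty\rme^{-3s}G_1(s)\,ds\ge\frac{6-236\,\rme^{-5}}{14\cdot625}+\frac{\rme^{-5}}{10}-\frac{\rme^{-3}}{54}
>0.00050+0.00067-0.00093>0 .\qedhere
\]
\end{proof}

\end{document}
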